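\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dc}{\operatorname{dc}}

\title{\textbf{Testing Hypersurfaces in Positive Characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the degree bound of Baur and Strassen, and the polar degree
bound for determinantal complexity, hold for all nonzero multiples of a
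smooth form in every characteristic. This includes $p$-th powers, whose
derivatives vanish, and it includes border complexity. We also extend
Grigoriev's lower bounds for randomized computation trees to positive
characteristic. The proofs rest on a semicontinuity theorem for Euler
characteristics.
\end{abstract}

\section{Introduction}

An algorithm that decides whether a polynomial $f$ vanishes at a given point
does not have to compute $f$. All we know is that it computes some nonzero
multiple of $f$. This paper gives lower bounds for the complexity of such
multiples over fields of positive characteristic.

Take the knapsack problem over an infinite field of characteristic two. Given
$x_1,\ldots,x_n$, we must decide whether some of these elements add up to $1$.
The polynomials $P_j(z)=\prod_{I\subseteq\{1,\ldots,j\}}(z+\sum_{i\in I}x_i)$
are additive in $z$, and they satisfy
\begin{equation}\label{eq:knapsack}
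P_0(z)=z,\qquad P_j(z)\,=\,P_{j-1}(z)\cdot\bigl(P_{j-1}(z)+P_{j-1}(x_j)\bigr).
\end{equation}
Evaluating $P_j$ at $1,x_{j+1},\ldots,x_n$ for $j=1,\ldots,n$, we get $P_n(1)$
with $\binom{n+1}{2}$ multiplications. The answer is yes exactly when
$P_n(1)=0$. Corollary~\ref{cor:knapsack} shows that this is optimal up to a
constant factor, even among algorithms that toss coins and may err.

Our general setting is the following. Let $k$ be an algebraically closed field
of any characteristic, and let $F\in k[x_1,\ldots,x_N]$. We write $L(F)$ for the
least number of multiplications and divisions needed to compute $F$, where
affine-linear combinations are free \cite{BCS}. The \emph{determinantal
complexity} $\dc(F)$ is the least size of a matrix of affine-linear forms with
determinant $F$. The \emph{border complexity} $\underline{L}(F)$ is the least
$s$ such that $F$ is a Zariski limit of polynomials $G$ of bounded degree with
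$L(G)\le s$. We define $\underline{\dc}(F)$ in the same way. All logarithms have
base two.

\begin{theorem}\label{thm:multiples}
Let $f$ be a form of degree $d\ge2$ whose singular locus
$\{f=\partial_1f=\cdots=\partial_Nf=0\}$ has codimension $c\ge3$ in $k^N$.
Every nonzero multiple $F$ of $f$ satisfies
\begin{equation}\label{eq:main}
\underline{L}(F)\,\ge\,\frac{c-1}{6}\,\log\frac{d-1}{6}\,-\,1
\qquad\text{and}\qquad
\underline{\dc}(F)\,\ge\,\frac{(c-1)(d-1)}{4e}.
\end{equation}
\end{theorem}

For $L(f)$ itself, a bound of the first kind is the classical result of Baur and
Strassen \cite{BS}. For $F=f$ over $\mathbb{C}$, the second bound is due to
Sheshadri \cite{She1}; see also Kumar--Volk \cite{KV} and \cite{OAI}. Sheshadri
\cite{She2} later proved a lower bound for smooth hypersurfaces in every
characteristic. The contribution of Theorem~\ref{thm:multiples} is the case of
arbitrary multiples in characteristic $p>0$, for which we know of no earlier
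bounds of these orders. Arguments based on the gradient see nothing of $F=f^p$.
Nor can one pass from $F$ to $f$ by Kaltofen's factor theorem \cite{Kal}. That
theorem has a polynomial loss, and whether it extends to $p$-th roots is a
well-known question \cite{And}, which we do not answer. Superpolynomial lower
bounds for the permanent were announced recently; see \cite[\S1.1]{Ju}. Our
concern is with easy polynomials, such as power sums, for which
(\ref{eq:main}) has the right order of magnitude.

We replace the gradient by an Euler characteristic. Let $X\subset\PP^n$ be a
hypersurface, where $n\ge1$, and let $H_1,H_2$ be general hyperplanes. The
\emph{topological class} of $X$ is
\begin{equation}\label{eq:class}
\cl(X)\,=\,(-1)^{n-1}\chi_c\bigl(X\setminus(H_1\cup H_2)\bigr)
\,=\,(-1)^{n}\chi_c\bigl(\PP^n\setminus(X\cup H_1\cup H_2)\bigr).
\end{equation}
Here $\chi_c$ is the \'etale Euler characteristic with compact support. The two
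expressions agree because $\chi_c(\PP^n\setminus(H_1\cup H_2))=0$. The definition
is modeled on Ernstr\"om's formula for the degree of a dual variety \cite{Ern} and
on the formula of Dimca and Papadima for the degree of a gradient map \cite{DP},
both over $\mathbb{C}$. It depends only on the set $X$.

\begin{theorem}\label{thm:class}
The topological class has the following properties in every characteristic.
\begin{enumerate}
\item[(a)] If $X$ is smooth of degree $d$ then $\cl(X)=d(d-1)^{n-1}$.
\item[(b)] If $X\subseteq X'$ then $\cl(X)\le\cl(X')$.
\item[(c)] For all $D$ and $\beta$, the forms $G$ with $\cl(V(G))\le\beta$ make up a
closed subset of the projective space of forms of degree $D$.
\end{enumerate}
\end{theorem}

Our last theorem is about randomized computation trees with equality tests.
These are defined in Section~\ref{sec:random}. For a finite set $\cA$ of affine
hyperplanes, let $b(\cA)$ be the sum of the absolute values of the M\"obius
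function over all flats. Over $\mathbb{R}$ this would be the number of regions.

\begin{theorem}\label{thm:random}
Let $\cA$ be an arrangement in affine $n$-space over any infinite field.
If a randomized computation tree of depth $t$ decides membership in the union of
$\cA$ with error probability at most $\gamma<1/2$, then
\[
6t+3n+3\,\ge\,(1-2\gamma)\cdot\log b(\cA).
\]
\end{theorem}

This gives $\Omega(n\log n)$ for element distinctness and $\Omega(n^2)$ for
knapsack. Grigoriev \cite{Gri1,Gri2} proved these two bounds in 1999 for fields
of characteristic zero, following work with Karpinski over the reals \cite{GK}.
His proofs differentiate an unknown multiple of a product of linear forms. To our
knowledge, the case of positive characteristic has remained open since then.
Ben-Or \cite{BO} had treated deterministic trees in characteristic $p$, but
deterministic lower bounds can fail once randomness is allowed \cite{BKL}.

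\begin{example}\label{ex:fermat}
Let $f=x_1^d+\cdots+x_N^d$, where $N\ge3$ and the characteristic $p>0$ does not
divide $d$. Then $c=N$, while $L(f)=O(N\log d)$ and $\dc(f)=O(Nd)$. For large
$d$, Theorem~\ref{thm:multiples} says that no multiple of $f$ is cheaper than $f$
by more than a constant factor. One such multiple is
\[
f^p\,=\,x_1^{pd}+\cdots+x_N^{pd}.
\]
Its gradient is zero. Passing to a nearby reduced polynomial need not help,
since $f^p+\varepsilon x_1$ has constant gradient. On the other hand, the
topological class of $V(f^p)\subset\PP^{N-1}$ is $d(d-1)^{N-2}$, and it cannot
decrease under small perturbations. \hfill$\diamondsuit$
\end{example}

Section~\ref{sec:euler} extends the topological class to perverse sheaves and
proves Theorem~\ref{thm:class}. In Section~\ref{sec:circuits} we bound this
invariant for circuits and for determinants, and we deduce
Theorem~\ref{thm:multiples}. Section~\ref{sec:random} combines the bound for
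circuits with an entropy inequality to prove Theorem~\ref{thm:random}. It closes
with the knapsack problem from which we started.

\section{Euler Characteristics and Nearby Cycles}\label{sec:euler}

Fix a prime $\ell$ that is invertible in $k$ and put $\Lambda=\mathbb{F}_\ell$.
By a \emph{complex} we mean a bounded constructible complex of \'etale sheaves of
$\Lambda$-vector spaces. Tate twists are trivial over $k$ and will be omitted.
We need two groups of standard facts.

\begin{enumerate}
\item[(P1)] If $g$ is an affine morphism then $Rg_*$ preserves ${}^pD^{\le0}$ and
$Rg_!$ preserves ${}^pD^{\ge0}$. If $j$ is an affine open immersion then $j_!$ and
$Rj_*$ preserve perversity. So does $g^*[r]$ for $g$ smooth of relative dimension
$r$. Perverse sheaves have finite length, and a simple one is determined by its
restriction to any open set that meets its support. See \cite[\S\S4.1--4.3]{BBD}.

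\item[(P2)] Let $C$ be a smooth irreducible curve over $k$, with generic point
$\eta$ and a closed point $0$, and let $Z\to C$ be of finite type. The nearby
cycles functor $\Psi$ takes complexes on $Z_\eta$ to complexes on $Z_0$. It
commutes with smooth pullback and proper pushforward \cite[Exp.~XIII]{SGA7}, and
it preserves perversity \cite[4.5]{Ill}. A complex $K$ on $Z$ gives a
distinguished triangle $K|_{Z_0}\to\Psi K\to\Phi K$. If $K[1]$ is perverse then
so is $\Phi K$, by a theorem of Gabber \cite[4.6]{Ill}.
\end{enumerate}

If $X$ is a hypersurface in a smooth variety $W$ of dimension $n$, then
$\Lambda_X[n-1]$ is perverse. Indeed, it lies in ${}^pD^{\le0}$ for dimension
reasons. It lies in ${}^pD^{\ge0}$ by the triangle
$\Lambda_X[n-1]\to j_!\Lambda_{W\setminus X}[n]\to\Lambda_W[n]$, whose last two
terms are perverse by (P1).

\begin{definition}
For a complex $K$ on $\PP^n$ and general hyperplanes $H_1,H_2$ we set
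\[
\kappa(K)\,=\,\chi_c\bigl(\PP^n\setminus(H_1\cup H_2),\,K\bigr).
\]
This is well defined because the right side is a constructible function of
$(H_1,H_2)$. For a complex on $\PP^n_\eta$ we first pass to an algebraic closure
of the ground field.
\end{definition}

The number $\kappa$ is additive in distinguished triangles, and
$\cl(X)=\kappa(\Lambda_X[n-1])$. We shall realize it as the rank of a sheaf on the
space $B=\check\PP^n\times\check\PP^n$ of pairs of hyperplanes. Put
$W=\PP^n\times B$, with projections $a:W\to\PP^n$ and $b:W\to B$. For $i=1,2$ let
$D_i\subset W$ be the divisor $\{x\in H_i\}$, and let $j_i$ be the inclusion of its
complement. For $I\subseteq\{1,2\}$ put $D_I=\bigcap_{i\in I}D_i$, with
$D_\emptyset=W$. Each $D_I$ is smooth over $\PP^n$, its fibers being products of
two projective spaces. We define
\[
T(K)\,=\,Rb_*\bigl(a^*K\otimes j_{1!}\Lambda\otimes Rj_{2*}\Lambda\bigr).
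\]
The cohomology sheaves of $Rj_{2*}\Lambda$ are $\Lambda_W$ in degree $0$ and
$\Lambda_{D_2}$ in degree $1$. Hence, in the Grothendieck group of complexes on $B$,
\begin{equation}\label{eq:groth}
[T(K)]\,=\sum_{I\subseteq\{1,2\}}(-1)^{|I|}\,
\bigl[Rb_*(a^*K\otimes\Lambda_{D_I})\bigr].
\end{equation}
The functor $T$ is a variant of Brylinski's Radon transform \cite{Bry}. The next
statement is a version in families of a lemma of Beilinson \cite[Lemma 3.3]{Bei}.
Related sign theorems appear in \cite{RS}.

\begin{proposition}\label{prop:rank}
If $K$ is perverse then $T(K)[2n]$ is perverse, and its generic rank is $\kappa(K)$.
Consequently $0\le\kappa(K')\le\kappa(K)$ for every perverse subquotient $K'$ of $K$.
\end{proposition}

\begin{proof}
Put $M=a^*K[2n]$, which is perverse. Consider the natural map
\[
M'\otimes Rj_{2*}\Lambda\,\longrightarrow\,Rj_{2*}j_2^*M'.
\]
It is an isomorphism for $M'=M$ and for $M'=M\otimes\Lambda_{D_1}$. This is
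relative purity \cite[Exp.~XVI, \S3]{SGA4} for the pairs $(W,D_2)$ and
$(D_1,D_1\cap D_2)$. It applies because both pairs are smooth over $\PP^n$ and $M$
is pulled back from $\PP^n$. The map is then also an isomorphism for
$M'=j_{1!}j_1^*M$. Since $b$ is proper, we obtain two expressions
\[
T(K)[2n]\,\cong\,R(bj_2)_*\bigl(j_2^*\,j_{1!}\,j_1^*M\bigr)
\,\cong\,R(bj_1)_!\bigl(j_1^*\,Rj_{2*}\,j_2^*M\bigr).
\]
The morphisms $j_i$ and $bj_i$ are affine. By (P1), the two complexes in
parentheses are perverse, the first expression lies in ${}^pD^{\le0}$, and the
second lies in ${}^pD^{\ge0}$.

Since $\dim B=2n$, the generic stalk of $T(K)$ is concentrated in degree zero.
By (\ref{eq:groth}) and proper base change, its dimension is
\[
\chi(\PP^n,K)-\chi(H_1,K)-\chi(H_2,K)+\chi(H_1\cap H_2,K)\,=\,\kappa(K).
\]
So $\kappa$ is nonnegative on perverse sheaves. Additivity gives the last claim.
\end{proof}

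We now come to the main step. Because of wild ramification, one cannot assume
that nearby cycles commute with restriction to a general hyperplane. Working on
the space of all hyperplanes leaves us with an inequality, and it points in the
direction we need.

\begin{proposition}\label{prop:nearby}
Every perverse sheaf $K$ on $\PP^n_\eta$ satisfies $\kappa(\Psi K)\le\kappa(K)$.
\end{proposition}

\begin{proof}
Each term in (\ref{eq:groth}) is a smooth pullback followed by a proper
pushforward. By (P2), the complexes $\Psi T(K)$ and $T(\Psi K)$ have the same class
in the Grothendieck group. Both are perverse after a shift by $2n$. Hence the
generic stalk of $\Psi T(K)$ is concentrated in degree zero, and its dimension is
$\kappa(\Psi K)$.

We compute this stalk from the definition of $\Psi$. Let $R$ be the henselization
of $C$ at $0$, and let $Q^s$ be a separable closure of its fraction field $Q$. Let
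$\mathcal{O}$ be the strict henselization of $B\times C$ at the generic point of
$B\times\{0\}$. The stalk is
\[
R\Gamma\bigl(\operatorname{Spec}\Omega,\,T(K)\bigr),
\qquad\text{where}\quad\Omega=\mathcal{O}\otimes_RQ^s.
\]
The ring $\mathcal{O}$ is a discrete valuation ring with the same uniformizer as
$R$. Let $R'$ be the normalization of $R$ in a finite separable extension of $Q$.
Its residue field is again $k$. So $\mathcal{O}\otimes_RR'$ is local and flat over
$R'$, and its maximal ideal is generated by a uniformizer of $R'$. It is therefore
a discrete valuation ring. Thus $\Omega$ is a union of fields, and hence a field.
It contains the function field of $B$ over $Q^s$.

By Proposition~\ref{prop:rank}, the pullback of $T(K)$ to
$\operatorname{Spec}\Omega$ is a Galois module of dimension $\kappa(K)$, placed in
degree zero. The degree zero part of our stalk is the space of invariants of this
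module. Its dimension is at most $\kappa(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
(a) General linear sections of $X$ are smooth by Bertini's Theorem. The Euler
characteristic of a smooth projective variety is the degree of its top Chern class.
By adjunction, each hyperplane section multiplies the total Chern class, pushed
forward to the ambient space, by $h/(1+h)$. Here $h$ is the hyperplane class.
Removing two hyperplanes therefore multiplies it by
\begin{equation}\label{eq:second}
\Bigl(1-\frac{h}{1+h}\Bigr)^2\,=\,\frac{1}{(1+h)^2}.
\end{equation}
Writing $[h^n]$ for the coefficient of $h^n$, we get
\[
(-1)^{n-1}\cl(X)\,=\,[h^n]\ (1+h)^{n-1}\frac{dh}{1+dh}\,=\,d(1-d)^{n-1}.
\]

(b) The inclusion $j:X'\setminus X\to X'$ is affine, so $j_!\Lambda[n-1]$ is
perverse. By Proposition~\ref{prop:rank} we have
$\cl(X')-\cl(X)=\kappa(j_!\Lambda[n-1])\ge0$.

(c) The Euler characteristic in (\ref{eq:class}) is a constructible function of
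$(G,H_1,H_2)$. By Chevalley's theorem on fiber dimensions, the set
$\Sigma=\{G:\cl(V(G))\le\beta\}$ is constructible. Let $G_0$ be in its closure.
Choose a smooth curve $C$ and a map from $C$ to the projective space of forms that
sends $0$ to $G_0$ and $C\setminus\{0\}$ into $\Sigma$. Let
$\cX\subset\PP^n\times C$ be the resulting family of hypersurfaces. By
constructibility, $\cl(X_\eta)=\cl(X_t)\le\beta$ for general $t\in C$.

The complex $\Lambda_{\cX}[n]$ is perverse. By (P2), all three terms of the triangle
\[
\Lambda_{X_0}[n-1]\,\longrightarrow\,\Psi\Lambda_{\cX}[n-1]
\,\longrightarrow\,\Phi\Lambda_{\cX}[n-1]
\]
are perverse, so this is a short exact sequence. Propositions~\ref{prop:rank} and
\ref{prop:nearby} give
$\cl(X_0)\le\kappa(\Psi\Lambda_{\cX}[n-1])\le\cl(X_\eta)\le\beta$.
\end{proof}

\begin{remark}
Degenerations of perverse sheaves were also used by Wan and Zhang \cite{WZ}, to
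bound Betti numbers in terms of degrees of equations. For our purpose it is
essential that $\kappa$ is monotone under subquotients. This lets us isolate one
component of a limit, whatever its multiplicity and whatever the other components are.
\end{remark}

\section{Circuits and Determinants}\label{sec:circuits}

We next derive upper bounds for the two models in Theorem~\ref{thm:multiples}.
We begin with circuits, and we allow tests so that the result also applies to trees.

\begin{definition}\label{def:computation}
A \emph{computation} in $x=(x_1,\ldots,x_n)$ with $s$ steps and $u$ tests consists
of assignments $y_i=a_ib_i$ or $y_i=a_i/b_i$ for $i=1,\ldots,s$, together with $u$
affine-linear forms in $(x,y)$, called tests. Here $a_i$ and $b_i$ are
affine-linear forms in $x,y_1,\ldots,y_{i-1}$. The \emph{domain}
$U\subseteq\Aff^n$ is the set of inputs at which all divisors and all tests are nonzero.
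\end{definition}

By induction on the steps, $U$ is a principal open subset of $\Aff^n$. If it is not
empty, then $\PP^n\setminus U$ is a hypersurface that contains the hyperplane at infinity.

We use a bound of Adolphson and Sperber \cite[Theorem 5.27]{AS}; see \cite{Katz}
for arbitrary ground fields. If $Z\subseteq\Aff^M$ is defined by $r$ equations of
degree at most $\delta$, then $|\chi_c(Z)|\le2^r\,h_M(1,\delta+1,\ldots,\delta+1)$.
Here $h_M$ is the sum of all monomials of degree $M$ in $r+1$ variables. For
$\delta=2$ this yields
\begin{equation}\label{eq:AS}
|\chi_c(Z)|\,\le\,2^r\binom{M+r}{r}3^M\,\le\,4^r\,6^M.
\end{equation}

\begin{proposition}\label{prop:circuit}
If a computation with $s$ steps and $u$ tests has nonempty domain $U$, then
\[
\cl(\PP^n\setminus U)\,\le\,2^{u+2}\cdot6^n\cdot48^s.
\]
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq\Aff^{n+s}$ be defined by the $s$ equations $y_i=a_ib_i$ or
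$y_ib_i=a_i$. The map $x\mapsto(x,y)$ identifies $U\setminus(H_1\cup H_2)$ with the
part of $\Gamma$ where certain affine-linear forms do not vanish. These are the
divisors, the tests, and the equations of $H_1$ and $H_2$, so there are at most
$s+u+2$ of them. Inclusion-exclusion writes $\chi_c(U\setminus(H_1\cup H_2))$ as a
signed sum of at most $2^{s+u+2}$ Euler characteristics of affine-linear sections
of $\Gamma$. By (\ref{eq:AS}), each has absolute value at most $4^s6^{n+s}$. Now
apply the second formula in (\ref{eq:class}).
\end{proof}

For determinants we do not estimate the topological class of the determinantal
hypersurface, since it receives contributions from the loci of higher corank.
Instead, we apply Proposition~\ref{prop:nearby} to a resolution.

\begin{proposition}\label{prop:det}
Let $n\ge2$, and let $G\ne0$ be a limit of determinants of $m\times m$ matrices of
linear forms on $\PP^n$. If $V(G)$ contains a smooth hypersurface $V$, then
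\begin{equation}\label{eq:det}
\cl(V)\,\le\,\sum_{j=1}^{n}\binom{m}{j}\binom{2j-2}{j-1}\binom{j-1}{n-j}
\,\le\,2^n\binom{2m}{n}.
\end{equation}
\end{proposition}

\begin{proof}
For a matrix $A$ of linear forms, consider
\[
Y\,=\,\bigl\{(x,v)\in\PP^n\times\PP^{m-1}\,:\,A(x)v=0\bigr\}
\]
with its projection $\pi:Y\to\PP^n$. The image of $\pi$ is $V(\det A)$. The
following two conditions hold on a dense open set of matrices.
\begin{itemize}
\item The scheme $Y$ is a smooth complete intersection of dimension $n-1$. For
general $H_1,H_2$, the preimages in $Y$ of $H_1$, $H_2$ and $H_1\cap H_2$ are smooth
of the expected dimension. To see this, fix $H_1\ne H_2$ and apply Bertini's
Theorem to the $m$ equations, which are general hyperplane sections of a Segre
variety. The condition is open in $(A,H_1,H_2)$.
\item For each $r\ge1$, the locus where $A(x)$ has corank at least $r$ has
dimension at most $n-r^2$. This is a dimension count, since $A\mapsto A(x)$ is
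surjective for each $x$.
\end{itemize}
The fiber of $\pi$ over a point of corank $r$ is $\PP^{r-1}$, and
$(n-r^2)+2(r-1)\le n-1$. Hence $K=R\pi_*\Lambda_Y[n-1]$ lies in ${}^pD^{\le0}$.
Being self-dual, it is perverse.

We first show that $\kappa(K)$ is the sum in (\ref{eq:det}). Let $h$ and $\xi$ be
the hyperplane classes of $\PP^n$ and $\PP^{m-1}$. Adjunction and (\ref{eq:second}) give
\begin{align*}
(-1)^{n-1}\kappa(K)
&\,=\,[h^n\xi^{m-1}]\ (1+h)^{n-1}\Bigl(\frac{(1+\xi)(h+\xi)}{1+h+\xi}\Bigr)^m\\
&\,=\,[h^n\xi^{m-1}]\ (1+h)^{n-1}\Bigl(\xi+\frac{h}{1+h+\xi}\Bigr)^m\\
&\,=\,\sum_{j=1}^n(-1)^{j-1}\binom{m}{j}\binom{2j-2}{j-1}\,[h^{n-j}]\,(1+h)^{n-2j}.
\end{align*}
The last coefficient equals $(-1)^{n-j}\binom{j-1}{n-j}$, as required. Since
$\binom{2j-2}{j-1}\le4^j$, we find
\[
\kappa(K)\,\le\,\sum_j\binom{m}{j}4^j\binom{j}{n-j}
\,=\,[z^n]\,(1+4z+4z^2)^m\,=\,2^n\binom{2m}{n}.
\]

It remains to prove $\cl(V)\le\kappa(K)$. Take the graph of $A\mapsto\det A$ over
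our open set, and close it up in the product of the two projective spaces. Choose
a smooth curve $C$ mapping to this closure, so that $0$ maps to a point above $G$
and $\eta$ maps into the graph. We obtain a flat family of hypersurfaces
$\cX\to C$ with $X_0=V(G)$. Its generic fiber is $V(\det A)$ for a matrix $A$ over
$k(C)$ that satisfies both conditions. Let $K$ be the corresponding perverse sheaf
on $\PP^n_\eta$, and consider the composition
\[
\varphi\,:\ \Lambda_{X_0}[n-1]\,\longrightarrow\,\Psi\Lambda_{X_\eta}[n-1]
\,\longrightarrow\,\Psi K.
\]
Both arrows are injective on cohomology sheaves in degree $1-n$. For the first,
this holds because the Milnor fibers of a flat family are nonempty. For the second,
it holds because $\Lambda_{X_\eta}\to\pi_*\Lambda_Y$ is injective and the degree
zero part of $\Psi$ is left exact.

Restrict $\varphi$ to the complement in $\PP^n$ of the components of $X_0$ other
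than $V$. There its source is the restriction of the simple perverse sheaf
$\Lambda_V[n-1]$, and $\varphi$ is nonzero. By (P1), $\Lambda_V[n-1]$ is a
composition factor of $\Psi K$. Propositions~\ref{prop:rank} and \ref{prop:nearby}
now give $\cl(V)\le\kappa(\Psi K)\le\kappa(K)$.
\end{proof}

For $n=2$ and $n=3$ the sum in (\ref{eq:det}) equals $m(m-1)$ and $m(m-1)^2$.
These are the classes of a smooth plane curve and a smooth surface of degree $m$,
as they should be. Over $\mathbb{C}$, counts of tangent hyperplanes by means of
kernel vectors are found in \cite{KV,She1}.

\begin{proof}[Proof of Theorem \ref{thm:multiples}]
Put $n=c-1$, and let $E\subset k^N$ be a general affine subspace of dimension $n$.
Then $F|_E\ne0$. The linear span of $E$ is a general subspace of dimension $c$. We
identify its projectivization with the projective closure $\PP^n$ of $E$. This
$\PP^n$ misses the singular locus of $f$. By Bertini's Theorem, $f$ cuts out a
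smooth hypersurface $V\subset\PP^n$ of degree $d$. It is irreducible and not at
infinity, so every homogenization of $F|_E$ vanishes on $V$. By
Theorem~\ref{thm:class}(a) we have $\cl(V)\ge(d-1)^n$.

Restriction to $E$ does not increase either border complexity. This is clear for
$\underline{\dc}$. A circuit with divisions can be restricted to a general affine
subspace, and the claim for $\underline{L}$ follows by taking limits.

Let $m=\underline{\dc}(F)$. Proposition~\ref{prop:det} applies to the
homogenization of $F|_E$ in degree $m$. It gives
$(d-1)^n\le2^n\binom{2m}{n}\le(4em/n)^n$, which is the second bound in (\ref{eq:main}).

Let $s=\underline{L}(F)$. Then $F|_E$ is a limit of nonzero polynomials $G$ of
degree less than some $D$, with $L(G)\le s$. Let $X_G\subset\PP^n$ be defined by
the homogenization of $G$ in degree $D$. A circuit for $G$, with its output as the
only test, is a computation whose domain is nonempty and disjoint from $X_G$.
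Theorem~\ref{thm:class}(b) and Proposition~\ref{prop:circuit} give
$\cl(X_G)\le8\cdot6^n\cdot48^s$. By Theorem~\ref{thm:class}(c), the same holds for
the limit $G=F|_E$. Using (b) once more, we get $(d-1)^n\le8\cdot6^n\cdot48^s$.
Since $\log48<6$, the first bound in (\ref{eq:main}) follows.
\end{proof}

Here is a multilinear family that needs no assumption on the characteristic.

\begin{example}
Let $e_d$ be the elementary symmetric polynomial of degree $d$ in $N$ variables,
where $2\le d\le N-2$. We have
$\partial_ie_d=\sum_{j=0}^{d-1}(-x_i)^j\,e_{d-1-j}$. The coordinates of a singular
point are thus roots of one polynomial of degree $d-1$, so they take at most $d-1$
values. This familiar argument (cf.~\cite{CKSV}) shows $c\ge N-d+1$. Every nonzero
multiple $F$ of $e_d$ therefore has
\[
\underline{\dc}(F)\,\ge\,\frac{(N-d)(d-1)}{4e}.
\]
The usual branching program gives $\dc(e_d)=O(d(N-d))$, so the order is right. For
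$d=\lfloor N/2\rfloor$ we also get $\underline{L}(F)=\Omega(N\log N)$. This matches
the cost of expanding $\prod_i(z+x_i)$ by divide and conquer. \hfill$\diamondsuit$
\end{example}

\section{Randomization, Arrangements and Knapsack}\label{sec:random}

In this section $k$ is any infinite field, and geometric statements refer to its
algebraic closure. A \emph{computation tree} on $k^n$ has two kinds of inner nodes.
An arithmetic node performs a step as in Definition~\ref{def:computation}. A
branching node asks whether an affine-linear form in the inputs and earlier results
is zero. No input may lead to a division by zero. Each leaf accepts or rejects, and
the \emph{depth} is the largest number of inner nodes on a path. Linear operations
are free, so our bounds also hold when all operations are counted.

A \emph{randomized tree} of depth $t$ is a probability distribution on finitely many
trees of depth at most $t$. It decides a set with error at most $\gamma$ if, for
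each input, the answer is correct with probability at least $1-\gamma$.

Let $\cA$ be an arrangement in $k^n$. Its flats are the nonempty intersections of
its hyperplanes, including the whole space. Let $\mu$ be the M\"obius function. Its
sign on a flat of codimension $i$ is $(-1)^i$. We write $b_i(\cA)$ for the sum of
$|\mu|$ over these flats, so that $b(\cA)=\sum_ib_i(\cA)$.

\begin{proposition}\label{prop:arr}
Consider a computation with at most $t$ steps and tests in total. If its domain $U$
is nonempty and meets no hyperplane of an arrangement $\cS$, then
$b(\cS)\le5\cdot6^n\cdot48^t$.
\end{proposition}

\begin{proof}
Let $M\subseteq\Aff^n$ be the complement of $\cS$. A general affine subspace $E$ of
dimension $j$ meets exactly the flats of codimension at most $j$. M\"obius inversion
gives $\chi_c(M\cap E)=\sum_{i\le j}(-1)^ib_i(\cS)$. Inserting the cases
$j=n,n-1,n-2$ into (\ref{eq:class}), we obtain
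\[
\cl(\PP^n\setminus M)\,=\,b_n(\cS)+b_{n-1}(\cS).
\]
Since $U\subseteq M$, Theorem~\ref{thm:class}(b) and Proposition~\ref{prop:circuit}
show $b_n(\cS)\le4\cdot6^n\cdot48^t$. For $1\le i<n$, restrict the computation and
the arrangement to a general affine subspace of dimension $i$. The domain stays
nonempty and $b_i$ is unchanged. Hence $b_i(\cS)\le4\cdot6^i\cdot48^t$. This also
holds for $b_0=1$. Summing over $i$ proves the claim.
\end{proof}

A tree drawn from a randomized tree may detect only a fraction of the hyperplanes.
To handle this, we interpret $b(\cA)$ as the size of a set system. Order the
hyperplanes. A \emph{circuit} of $\cA$ is a minimal set of hyperplanes whose
intersection is nonempty and has codimension smaller than the size of the set.
Deleting its largest element gives a \emph{broken circuit}. An \emph{nbc set} is a
subset of $\cA$ with nonempty intersection that contains no broken circuit. The
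number of nbc sets is $b(\cA)$; see \cite[Chapter 3]{OT}.

\begin{proposition}\label{prop:shearer}
Let $\cS$ be a random subset of $\cA$ that contains each hyperplane with probability
at least $q$. Then $\,\mathbb{E}[\log b(\cS)]\ge q\cdot\log b(\cA)$.
\end{proposition}

\begin{proof}
This is an instance of Shearer's inequality \cite{CGFS}. Let $Z$ be a uniformly
random nbc set of $\cA$, with indicator variables $Z_1,Z_2,\ldots$, and let
$\mathbf{H}$ denote entropy. Fix $\cS$. Circuits of $\cS$ are circuits of $\cA$, so
$Z\cap\cS$ is an nbc set of $\cS$. By the chain rule, and because conditioning does
not increase entropy,
\[
\log b(\cS)\,\ge\,\mathbf{H}(Z\cap\cS)\,\ge\,
\sum_{i\in\cS}\mathbf{H}(Z_i\mid Z_1,\ldots,Z_{i-1}).
\]
The average of the right side over $\cS$ is at least
$q\,\mathbf{H}(Z)=q\log b(\cA)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Run each tree $\tau$ on a tuple of indeterminates. This singles out the
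\emph{generic path} of $\tau$. Keep its arithmetic steps and those tests that are
not identically zero. They form a computation with nonempty domain $U_\tau$, and
every input in $U_\tau$ follows the generic path. Call $\tau$ \emph{good} if that
path rejects. Since $k$ is infinite, some point of $k^n$ lies in all $U_\tau$ and on
no hyperplane of $\cA$. Hence $\tau$ is good with probability at least $1-\gamma$.

For good $\tau$, let $\cS_\tau$ be the set of hyperplanes in $\cA$ that are disjoint
from $U_\tau$. For the other trees put $\cS_\tau=\emptyset$. Fix $H\in\cA$, and
consider the good trees with $H\notin\cS_\tau$. Their domains cut out finitely many
dense open subsets of $H$, and these have a common $k$-point. All of these trees
wrongly reject that point, so their total probability is at most $\gamma$. We
conclude that $H\in\cS_\tau$ with probability at least $1-2\gamma$.
Propositions~\ref{prop:shearer} and \ref{prop:arr} yield
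\[
(1-2\gamma)\log b(\cA)\,\le\,\mathbb{E}[\log b(\cS_\tau)]
\,\le\,\log(5\cdot6^n\cdot48^t)\,\le\,6t+3n+3.\qedhere
\]
\end{proof}

We finish with the two problems studied by Grigoriev. Element distinctness asks
whether $x_i=x_j$ for some $i\ne j$. Knapsack asks whether $\sum_{i\in I}x_i=1$ for
some $I\subseteq\{1,\ldots,n\}$.

\begin{corollary}\label{cor:knapsack}
Fix an error bound $\gamma<1/2$. Over every infinite field, the least depth of a
randomized computation tree is $\Theta(n\log n)$ for element distinctness and
$\Omega(n^2)$ for knapsack. In characteristic two it is $\Theta(n^2)$ for knapsack.
The implied constants do not depend on the field.
\end{corollary}

\begin{proof}
The hyperplanes $x_i=x_j$ have the partition lattice as their lattice of flats in
every characteristic, so $b(\cA)=n!$. For the upper bound, the product
$\prod_{i\ne j}(x_i-x_j)$ can be computed in $O(n\log n)$ steps by multipoint
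evaluation \cite[Chapter 3]{BCS}.

For knapsack, put $r=\lfloor n/2\rfloor$. Each $r\times(n-r)$ matrix $(m_{ij})$ with
entries in $\{0,1\}$ defines a flat
\[
x_i+\sum_{j=1}^{n-r}m_{ij}\,x_{r+j}\,=\,1\qquad\text{for } i=1,\ldots,r.
\]
Different matrices give different flats, and $\mu$ is nonzero on every flat. Hence
$\log b(\cA)\ge\lfloor n^2/4\rfloor$, and Theorem~\ref{thm:random} gives
$t\ge(1-2\gamma)n^2/24-O(n)$. In characteristic two, the recursion
(\ref{eq:knapsack}) gives a deterministic tree of depth $\binom{n+1}{2}+1$.
\end{proof}

\end{document}
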